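\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}

\title[Exact Poisson approximation of $\beta$-ensembles]{Poisson approximation of $\beta$-ensembles at large temperature: exact error and critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $\beta$-ensembles of $N$ particles on the real line with $\beta\to0$, and compute the asymptotics of the total variation distance between the particles lying in a window and the Poisson process with the same intensity. When $N\beta\to\infty$, for a bulk window holding $L\to\infty$ particles on average, this distance is equivalent to $\Phi(\beta L)$, for an explicit function $\Phi$ going from $0$ to $1$. For fixed $L$, it is equivalent to an explicit constant times $\beta\log(1/\beta)$. When $L$ is of order $1/\beta$, the two processes are mutually contiguous and we find the limit law of their likelihood ratio. These facts follow from a theorem on general weights, which also applies when $N\beta$ has a finite positive limit, and at the soft edge.
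\end{abstract}

\maketitle

\section{Introduction}

A $\beta$-ensemble is a system of $N$ random points of the real line with law
\begin{equation}\label{law}
\frac1Z\,\Delta(\lambda)^\beta\prod_{i=1}^Nw(\lambda_i)\,d\lambda,\qquad \Delta(\lambda):=\prod_{i<j}|\lambda_i-\lambda_j|,
\end{equation}
where $w$ is a confining weight and $\beta>0$ is an inverse temperature. For Gaussian $w$, these points are the eigenvalues of the tridiagonal matrices of Dumitriu and Edelman \cite{DE}. For fixed $\beta$, their local limit in the bulk is the $\mathrm{Sine}_\beta$ process of Valk\'o and Vir\'ag \cite{VV}, whose universality is due to Bourgade, Erd\H{o}s and Yau \cite{BEY}.

As $\beta\to0$, the repulsion fades and Poisson statistics appear. This was shown by Killip and Stoiciu \cite{KS} on the circle and by Allez and Dumaz \cite{AD} for $\mathrm{Sine}_\beta$. On the line, Benaych-Georges and P\'ech\'e \cite{BGP} proved that for the Gaussian weight and $N\beta\to2\gamma<\infty$, the process $\sum_i\delta_{N(\lambda_i-E)}$ converges in law to a Poisson process. For $N\beta\to\infty$ they gave a formal argument. Their theorem was reproved by Nakano and Trinh \cite{NT1}, then extended to general potentials by the same authors \cite{NT2} and to general interactions by Lambert \cite{L}, always for bounded $N\beta$. Padilla-Garza, Peilen and Thoma \cite{PPT} obtained Poisson limits for Coulomb gases at intermediate temperatures.

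The work closest to the present one is that of Dworaczek Guera, Lambert and Peilen \cite{DLP}. For analytic one-cut potentials and $N^{-1+\kappa}\ll\beta\ll(\log N)^{-1-\kappa}$, they prove central limit theorems for smooth mesoscopic linear statistics in the bulk. They find that the variance changes from Poisson type to random matrix type at the scale $1/(N\beta)$, and compute it at that scale. Gaussian limits of this Debye--H\"uckel kind also appear in the work of Boursier and Lebl\'e \cite{BL} on the planar gas, and in that of Delgadino, Gvalani and Rosenzweig \cite{DGR} on partition functions for $\beta$ of order $1/N$.

The purpose of this article is to determine exactly how far the whole configuration in a window is from a Poisson process. In the bulk, for $N^{-1}\ll\beta\ll1$, we give an equivalent of the total variation distance for every window size, from the mean spacing upwards (Theorem \ref{th:bulk}). The Poisson approximation holds if and only if the window contains $o(1/\beta)$ particles. At the threshold, the distance is asymptotically that between two Gaussian fields, so that no statistic, however microscopic, tells the ensemble from a Poisson process better than its coarse density fluctuations. In the regime of \cite{BGP} with $\gamma>0$, we obtain the exact error in the Poisson limit (Theorem \ref{th:bounded}).

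The proofs compare Palm measures at different points, by means of two concentration inequalities valid for every weight. The first comes from the theory of log-concave, or Lorentzian, polynomials \cite{ALOV,BH,HSW}, which Zhang \cite{Zh} has applied to $\beta$-ensembles; we prove it by Oppenheim's induction \cite{O}. The second rests on the discrete Pr\'ekopa--Leindler inequality \cite{KL,HKS}, used for discrete ensembles by Baslingker, Krishnapur and Madiman \cite{BKM}.

\medskip\noindent{\bf Notation.} We write $u\ll v$ if $u/v\to0$ and $u\sim v$ if $u/v\to1$. Measures are identified with their densities, and $m(f):=\int f\,dm$. For probability densities $p,q$, we set $\dtv(p,q):=\frac12\|p-q\|_1$ and $d_H(p,q):=\|\sqrt p-\sqrt q\|_2$. Recall that $\dtv^2\le d_H^2\le\int(p/q-1)^2q$, and that $d_H^2$ is convex.

\section{Statement of results}

\subsection{Presentation of the model}
Let $\beta>0$ and let $w\ge0$ be a Borel function with $0<\int(1+|x|)^{(N-1)\beta}w(x)dx<\infty$. Both may depend on $N$. We denote by $P$ the law \eqref{law}, by $X:=\sum_i\delta_{\lambda_i}$ the point process and by $\rho=\rho_N$ its intensity, of total mass $N$. We set
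$$\nu_N:=\beta\rho_N.$$
For a bounded Borel set $W$, let $P_W$ be the law of the restriction $X_W$ of $X$ to $W$, and $\Pi_W$ the law of the Poisson process with intensity $\one_W\rho$. We study
$$d_N(W):=\dtv(P_W,\Pi_W),\qquad \Lambda_N:=\frac{dP_W}{d\Pi_W}.$$
An affine change of variable maps a $\beta$-ensemble to a $\beta$-ensemble and preserves these quantities.

\subsection{The limiting objects}
For $L>0$ and $n'$ a Poisson variable with mean $L$, set
$$c(L):=\E\,|(n'-L)^2-n'|.$$
This function is positive and continuous. By the central limit theorem, $c(L)/L\to4/\sqrt{2\pi e}$ as $L\to\infty$.

Let $\nu$ be a measure on $\R$ with a locally bounded density. For $h\in L^2(\nu)$, define
\begin{equation}\label{sigma}
\sigma^2_\nu(h):=\inf_{u\in C_c^\infty}\big\{\nu((h-u)^2)+\En(u)\big\},\qquad
\En(u):=\frac1{2\pi^2}\iint\Big(\frac{u(x)-u(y)}{x-y}\Big)^2dx\,dy.
\end{equation}
This is a quadratic form, which we write $\langle h,(I-K)h\rangle_{L^2(\nu)}$ with $0\le K\le I$. Call $W$ \emph{admissible} if it is a bounded interval with $\nu(W)>0$ and $\nu(\R\setminus W)>0$. The following is proved in the appendix.

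\begin{propo}[Gaussian likelihood ratio]\label{pr:K}
For $W$ admissible, $\one_WK\one_W$ is a nonzero Hilbert--Schmidt operator on $L^2(W,\nu)$, with eigenvalues $\kappa_j\in[0,1)$. For independent $N(0,1)$ variables $g_j$, the product
$$\Lambda_{\nu,W}:=\prod_j\frac1{\sqrt{1-\kappa_j}}\exp\Big(-\frac{\kappa_j\,g_j^2}{2(1-\kappa_j)}\Big)$$
converges almost surely to a positive variable with mean $1$, and
$$\Phi(\nu,W):=\tfrac12\,\E|\Lambda_{\nu,W}-1|\in(0,1).$$
\end{propo}

Thus $\Lambda_{\nu,W}$ is the density, with respect to white noise on $L^2(W,\nu)$, of the centered Gaussian field with variance $\sigma_\nu^2$. We set
$$\Phi(\ell):=\Phi(dx,[0,\ell]).$$
As $\En(u)=\frac1{2\pi^2}\int|k||\hat u(k)|^2dk$, for Lebesgue measure $K$ is the Fourier multiplier $\pi/(\pi+|k|)$, and $\sigma_\nu^2$ is the critical variance of \cite{DLP}.

\subsection{General weights}
We begin with a non-asymptotic estimate.

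\begin{propo}[A priori bound]\label{pr:bound}
Let $\beta\le1/16$ and $R\ge1$, and suppose that $\nu_N\le M$ on $[-3R,3R]$. There is $C=C(R,M)$ such that for any Borel set $W\subset[-R,R]$, with $B:=[-R,R]\setminus W$,
$$d_N(W)^2\le d_H(P_W,\Pi_W)^2\le C\rho(W)\Big(\beta+\frac1{\rho(B)}\Big).$$
\end{propo}

The main theorem involves the weight only through the following hypothesis.

\smallskip\noindent{\bf (H)} \emph{We have $\beta\to0$, the densities $\nu_N$ are bounded on each compact set uniformly in large $N$, and $\nu_N$ converges vaguely to a measure $\nu\ne0$.}

\begin{Th}[Exact Poisson approximation]\label{th:main}
Assume {\rm(H)}.
\begin{itemize}
\item[a)] Let $W=W_N$ be intervals contained in a fixed compact set, with length $r\to0$, such that $L:=\rho_N(W)$ stays bounded away from $0$. Then
$$d_N(W)=\frac{c(L)}4\,\beta\log\frac1r+O(r).$$
\item[b)] Let $W$ be admissible. Under $\Pi_W$, $\Lambda_N$ converges in law to $\Lambda_{\nu,W}$. Hence $P_W$ and $\Pi_W$ are mutually contiguous and $d_N(W)\to\Phi(\nu,W)$.
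\end{itemize}
\end{Th}

\begin{rmk}
In case b), no other Poisson process gives an error tending to $0$. Indeed, by Lemma \ref{lem:clt}, $X(W)$ is asymptotically Gaussian with variance $\sigma_\nu^2(\one_W)/\beta$, whereas its mean is equivalent to $\nu(W)/\beta$, and $\sigma_\nu^2(\one_W)<\nu(W)$.
\end{rmk}

\subsection{Local regime for bounded $N\beta$}
From now on, $V$ is a continuous function with $V(x)/\log|x|\to\infty$ as $|x|\to\infty$. Given $E\in\R$, $\theta>0$ and a sequence $L=L_N$ bounded away from $0$, we set
$$I_N:=\Big[E-\frac L{2N\theta},\,E+\frac L{2N\theta}\Big].$$

Let $w=e^{-V}$ and $N\beta\to2\gamma\in[0,\infty)$. Up to a dilation, the model of \cite{BGP} is the case of a quadratic $V$. It is known \cite{GZ,NT2,L} that $\rho_N/N$ converges weakly to a probability measure $\mu$, the thermal equilibrium measure.

\begin{Th}[Exact error for bounded $N\beta$]\label{th:bounded}
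The density of $\mu$ is positive and continuous, and $\rho_N/N$ converges to it locally uniformly. Let $\theta$ be its value at $E\in\R$.
\begin{itemize}
\item[a)] If $L\ll N$, then $d_N(I_N)=O(\sqrt{L/N})$. If moreover $\gamma>0$, then
$$d_N(I_N)\sim\frac{c(L)}4\,\beta\log\frac1{\beta L}.$$
\item[b)] If $\gamma>0$, Theorem \ref{th:main} b) holds with $\nu=2\gamma\mu$ for every bounded interval $W$ of positive length.
\end{itemize}
\end{Th}

\subsection{Case where $N^{-1}\ll\beta\ll1$}
Let now $w=e^{-N\beta V/2}$. Then $\rho_N/N$ converges weakly to the equilibrium measure $\mu$, which minimizes $\mu(V)-\iint\log|x-y|\mu(dx)\mu(dy)$ (see \cite{GZ}).

\begin{Th}[Bulk]\label{th:bulk}
Let $N^{-1}\ll\beta\ll1$. Suppose that near $E$, $V$ is $C^1$ with $|V'(x)-V'(E)|\le C|x-E|^a$ for some $a>0$, and $\mu$ has a continuous density, with value $\theta>0$ at $E$. Then $\rho_N/N\to\theta$ uniformly on $I_N$ when $\beta L$ is bounded, and:
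\begin{itemize}
\item[a)] if $\beta L\to0$, then $d_N(I_N)\sim\frac14c(L)\,\beta\log\frac1{\beta L}$;
\item[b)] if $\beta L\to\ell\in(0,\infty)$, then $\Lambda_N$ converges in law to $\Lambda_{dx,[0,\ell]}$ under $\Pi_{I_N}$, and $d_N(I_N)\to\Phi(\ell)$;
\item[c)] if $\beta L\to\infty$, then $d_N(I_N)\to1$.
\end{itemize}
The function $\Phi$ is continuous, tends to $1$ at infinity and is equivalent to $\ell\log(1/\ell)/\sqrt{2\pi e}$ at $0$. In particular,
$$d_N(I_N)\sim\Phi(\beta L)\qquad\text{whenever }L\to\infty.$$
\end{Th}

Taking $L$ fixed in Theorems \ref{th:bounded} and \ref{th:bulk}, we see that $\sum_i\delta_{N(\lambda_i-E)}$ converges to the Poisson process with intensity $\theta\,dx$, in total variation on each bounded set. This contains the theorem of \cite{BGP} and the limit derived formally there.

\begin{Th}[Edge]\label{th:edge}
Let $N^{-1}\ll\beta\ll1$, $V(x)=x^2/2$ and $\alpha:=N\beta/2$. In the variable $y=\alpha^{2/3}(\lambda-2)$, hypothesis {\rm(H)} holds with
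$$\nu(dy)=\frac{2\,dy}{\pi^2\,(\Ai(y)^2+\Bi(y)^2)}.$$
In particular, $d_N(2+\alpha^{-2/3}W)\to\Phi(\nu,W)$ for every bounded interval $W$ of positive length.
\end{Th}

\begin{rmk}
For $N\beta\to0$ we only obtain an upper bound, and we give no rate of convergence in the critical window. The windows of Theorem \ref{th:edge} do not reach the largest particle.
\end{rmk}

\section{Preliminary estimates}

For $x\in\R$, let $P^x$ be the ensemble of $N-1$ particles with weight $|x-\cdot|^\beta w$, and $\rho^x$ its intensity. It is the law of the other particles given that one particle sits at $x$, whence Campbell's formula
\begin{equation}\label{campbell}
\E\sum_{x\in X}F(x,X-\delta_x)=\int\E^xF(x,X)\,\rho(dx).
\end{equation}
We set $\xi(f):=\sqrt\beta\,(X(f)-\rho(f))$, with the same centering under $P$ and under $P^x$.

\subsection{Two concentration inequalities}

\begin{lem}[Sub-Poissonian bounds]\label{lem:poi}
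Let $\beta<2$. For any weight and any $f\in L^1(\rho)$,
$$\Var X(f)\le\rho(f^2),\qquad\log\E e^{X(f)-\rho(f)}\le\rho(e^f-1-f).$$
Moreover, $\rho^x\le2\rho$ for $\rho$-almost every $x$.
\end{lem}

\begin{proof}
By truncation we may suppose $f$ bounded. Let us show by induction on $N\ge2$ that, for every weight,
\begin{equation}\label{negcov}
\operatorname{Cov}(f(\lambda_1),f(\lambda_2))\le0.
\end{equation}
For $N=2$, choose $t$ with $\int(f-t)w=0$. Since $|x|^\beta$ is a positive multiple of $\int(1-\cos kx)|k|^{-1-\beta}dk$, we have $\E[(f(\lambda_1)-t)(f(\lambda_2)-t)]\le0$. This expectation is the covariance plus a square.

For $N\ge3$, let $Tf(x):=\E[f(\lambda_2)\,|\,\lambda_1=x]$, a self-adjoint contraction of $L^2(\rho/N)$. Conditioning on $\lambda_3$ and using the induction hypothesis, we get $\langle f,Tf\rangle\le\|Tf\|^2$. So the spectrum of $T$ lies in $[-1,0]\cup\{1\}$. If $Tf=f$, then $f(\lambda_1)=f(\lambda_2)$ almost surely. As the law of $(\lambda_1,\lambda_2)$ is equivalent to the product of its marginals, $f$ is then constant. This proves \eqref{negcov}, and the variance bound follows.

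Put $g=e^f-1$ and $g_t=g/(1+tg)$ for $t\in[0,1]$. The second derivative of $t\mapsto\log\E\prod_i(1+tg(\lambda_i))$ is $\Var X(g_t)-\E X(g_t^2)$, computed for the weight $(1+tg)w$. This function is therefore concave, and its value at $1$ is at most its derivative $\rho(g)$ at $0$. This is the second bound.

Finally, by \eqref{negcov}, the form $q(f,g):=-\operatorname{Cov}(f(\lambda_1),g(\lambda_2))$ is positive semidefinite, and $q(f,f)\le(\E f(\lambda_1))^2$ for $f\ge0$. By Cauchy--Schwarz, $\E[f(\lambda_1)g(\lambda_2)]\le2\,\E f(\lambda_1)\,\E g(\lambda_2)$ for $f,g\ge0$. Hence $\rho(x)\rho^x(t)\le2\rho(x)\rho(t)$ almost everywhere.
\end{proof}

For $u\in C^2(\R)$, set $\|u\|_*:=\max_{0\le j\le2}\sup_t(1+|t|)^{j+1}|u^{(j)}(t)|$. Note that $\En(u)\le C\|u\|_*^2$.

\begin{lem}[Sub-Gaussian bound]\label{lem:gauss}
There is a universal $C$ such that for any $N$, $\beta$, $w$ and any $u$ with $\|u\|_*<\infty$,
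$$\log\E e^{X(u)-\rho(u)}\le C\big(\beta^{-1}\En(u)+\|u\|_*\big),\qquad\Var\xi(u)\le C\big(\En(u)+\beta\|u\|_*^2\big).$$
\end{lem}

\begin{proof}
We use the following inequality \cite[Th.~1.2]{HKS}. If $f_1,f_2,f_-,f_+:\mathbb Z^n\to[0,\infty)$ satisfy $f_1(x)f_2(y)\le f_-(\lfloor\frac{x+y}2\rfloor)f_+(\lceil\frac{x+y}2\rceil)$ for all $x,y$, with coordinatewise rounding, then $\sum f_1\sum f_2\le\sum f_-\sum f_+$.

Let $X'$ be an independent copy of $X$, and condition on the set $\Xi$ of the $2N$ points of $X+X'$. Then $X$ is an $N$-subset $S$ of $\Xi$ with law
$$\pi(S)\ \propto\ \Delta(S)^\beta\Delta(\Xi\setminus S)^\beta\ \propto\ \Delta(S)^{2\beta}\prod_{s\in S}\ \prod_{z\in\Xi\setminus\{s\}}|s-z|^{-\beta}.$$
Encode $S$ by its counting function $a(x)=\#(S\cap(-\infty,x])$, whose values on $\Xi$ form a point of $\mathbb Z^{2N}$. Let $S_1,S_2$ be $N$-subsets with counting functions $a_1,a_2$. Rounding $(a_1+a_2)/2$ down and up gives the counting functions of two $N$-subsets $S_-,S_+$ of $\Xi$, and $S_-+S_+=S_1+S_2$ as measures.

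Integrating pair by pair, we have, as $t\to\infty$,
$$\iint_{-t<x<y<t}\binom{a(y)-a(x)}2\frac{dx\,dy}{(y-x)^2}=-\log\Delta(S)+\binom N2\log\frac t2+o(1).$$
Let $A_1,A_2,A_-,A_+$ be the increments of the four counting functions between $x$ and $y$. Then $A_1+A_2=A_-+A_+$ and $|A_+-A_-|\le1$, so that
$$\binom{A_1}2+\binom{A_2}2-\binom{A_-}2-\binom{A_+}2=\frac{q(A_1-A_2)}4,\qquad q(d):=d^2-\one_{d\text{ odd}}.$$
With $H:=a_1-a_2$, it follows that
\begin{equation}\label{gain}
\pi(S_1)\pi(S_2)=e^{-\beta\mathcal Q/2}\,\pi(S_-)\pi(S_+),\qquad\mathcal Q:=\iint_{x<y}\frac{q(H(y)-H(x))}{(y-x)^2}\,dx\,dy.
\end{equation}

Put $u_s(x):=2u(x)-u(x+s)-u(x-s)$. By Plancherel's formula and the identity $\int_0^\infty s^{-2}\sin(ks)(1-\cos ks)\,ds=k\log2$,
$$S_1(u)-S_2(u)=-\int Hu'=\frac1{4\log2}\int_0^\infty\frac{ds}{s^2}\int\big(H(x+s)-H(x-s)\big)u_s(x)\,dx.$$
We have $|d|\le1+\sqrt{q(d)}$, $\|u_s\|_1\le C\|u\|_*\min(s^2,\log(2+s))$ and $\int_0^\infty s^{-2}\|u_s\|_2^2\,ds\le C\En(u)$. Hence $|S_1(u)-S_2(u)|\le C\|u\|_*+C\sqrt{\mathcal Q\,\En(u)}$. With \eqref{gain}, this gives
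$$\pi(S_1)e^{2S_1(u)}\,\pi(S_2)e^{-2S_2(u)}\le e^{\Gamma}\pi(S_-)\pi(S_+),\qquad\Gamma:=C\big(\beta^{-1}\En(u)+\|u\|_*\big).$$
The inequality quoted above yields $\E_\pi e^{2S(u)}\,\E_\pi e^{-2S(u)}\le e^\Gamma$. Since $X(u)-X'(u)=2S(u)-\Xi(u)$ is symmetric under $\pi$, we get $\E e^{X(u)-X'(u)}\le e^{\Gamma/2}$. Jensen's inequality in $X'$ gives the first bound. For the second one, apply the first to $\pm\sqrt\beta\,u/(\En(u)+\beta\|u\|_*^2)^{1/2}$.
\end{proof}

\subsection{Palm measures and proof of Proposition \ref{pr:bound}}
In the rest of this section, we are in the setting of Proposition \ref{pr:bound}, and constants depend only on $R$ and $M$. The letters $x,y$ denote points of $[-R,R]$ at which the last assertion of Lemma \ref{lem:poi} holds. Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $[-2R,2R]$ and to $0$ outside $[-3R,3R]$. Define
$$[v]:=\inf\big\{\|f\|_{L^2(dt)}+\|u\|_*\ ;\ v=f+u,\ f=0\text{ outside }[-3R,3R]\big\}.$$
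Applying the two previous lemmas to $P$ and to $P^x$, we get
\begin{equation}\label{var}
\Var\xi(v)+\Var^x\xi(v)\le C[v]^2.
\end{equation}
Set $k_{x,y}(t):=\log|x-t|-\log|y-t|$. By scaling and by Taylor's formula,
\begin{equation}\label{k}
\int k_{x,y}^2\,e^{|k_{x,y}|/2}\,dt=C|x-y|,\qquad\|(1-\chi)k_{x,y}\|_*\le C|x-y|.
\end{equation}
In particular, $[k_{x,y}]\le C|x-y|^{1/2}$. Note that
$$D_{x,y}:=\frac{dP^x}{dP^y}=\frac{e^{U}}{\E^ye^{U}},\qquad U=U_{x,y}:=\beta\big(X(k_{x,y})-\rho^y(k_{x,y})\big).$$

\begin{lem}[Moving the Palm point]\label{lem:move}
We have
$$0\le\log\E^ye^U\le C\beta,\qquad\E^y(D_{x,y}-1)^2\le C\beta|x-y|,\qquad\E^y|D_{x,y}-1-U|\le C\beta.$$
\end{lem}

\begin{proof}
Let $|s|\le1/(4\beta)$. By Cauchy--Schwarz, we may treat $\chi k_{x,y}$ with Lemma \ref{lem:poi} and $(1-\chi)k_{x,y}$ with Lemma \ref{lem:gauss}, both for $P^y$. Using $\rho^y\le2\rho$ and \eqref{k}, we obtain
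$$0\le\log\E^ye^{sU}\le C\beta(|s|+s^2)|x-y|.$$
The choices $s=1$ and $s=2$ give the first two claims. The choice $s=\pm\beta^{-1/2}$ gives $\E^ye^{|U|/\sqrt\beta}\le C$. Hence $\E^y|e^U-1-U|\le\E^y[U^2e^{|U|}]\le C\beta$, and the third claim follows.
\end{proof}

Let $b:=\one_B\rho/\rho(B)$ and $Y:=X(B)/\rho(B)$. By \eqref{campbell} and Lemma \ref{lem:poi},
\begin{equation}\label{bias}
\int\E^y\Psi(X+\delta_y)\,b(dy)=\E[\Psi Y],\qquad\E(Y-1)^2\le\frac1{\rho(B)}.
\end{equation}
Adding a point in $B$ does not affect $X_W$. So the mixture $\int P_W^y\,b(dy)$ has density $\E[Y|X_W]$ with respect to $P_W$. Comparing $P_W^x$ and $P_W$ with this mixture, we get from Lemma \ref{lem:move} and \eqref{bias}
\begin{equation}\label{hell}
d_H(P_W^x,P_W)^2\le C\Big(\beta+\frac1{\rho(B)}\Big).
\end{equation}

Let $\eta$ have law $\Pi_W$, and put $F:=\sqrt{\Lambda_N}$. By \eqref{campbell} and Mecke's formula, $\Lambda_N(\cdot+\delta_x)$ is the density of $P_W^x$ with respect to $\Pi_W$, for $\rho$-almost every $x\in W$. The Poincar\'e inequality for Poisson processes \cite[Ch.~18]{LP} thus reads
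$$\Var F(\eta)\le\int_W\E\big(F(\eta+\delta_x)-F(\eta)\big)^2\rho(dx)=\int_Wd_H(P_W^x,P_W)^2\rho(dx).$$
As $d_H(P_W,\Pi_W)^2=2(1-\E F(\eta))\le2\Var F(\eta)$, Proposition \ref{pr:bound} follows from \eqref{hell}. \qed

\begin{lem}[Reduction to counts]\label{lem:counts}
Let $W$ be the disjoint union of intervals $W_1,\dots,W_m$, and let $\mathcal F$ be the $\sigma$-field generated by the numbers of points in these intervals. Then, under $\Pi_W$,
$$\E\big|\Lambda_N-\E[\Lambda_N|\mathcal F]\big|\le C\Big(\sum_j\nu_N(W_j)\,|W_j|\Big)^{1/2}.$$
\end{lem}

\begin{proof}
Given $\mathcal F$, the points of $\eta$ are independent, those in $W_j$ having law $\one_{W_j}\rho/\rho(W_j)$. Let $\bar F:=\E[F|\mathcal F]$. By the Efron--Stein inequality, Mecke's formula and Lemma \ref{lem:move},
$$\|F-\bar F\|_2^2\le\sum_j\iint_{W_j^2}d_H(P_W^x,P_W^y)^2\,\frac{\rho(dx)\rho(dy)}{2\rho(W_j)}\le C\sum_j\nu_N(W_j)|W_j|.$$
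To conclude, note that $\|\Lambda_N-\E[\Lambda_N|\mathcal F]\|_1\le2\|F^2-\bar F^2\|_1\le4\|F-\bar F\|_2$.
\end{proof}

\subsection{First order expansion of Palm measures}
Suppose in addition that $\nu_N(B)\ge1/M$, so that $b$ has a density bounded by $M^2$. Set
$$v_x:=\int k_{x,y}\,b(dy)+\frac{\one_B}{\nu_N(B)},\qquad\text{so that }[v_x]\le C.$$

\begin{lem}[Linear response]\label{lem:lr}
For any function $\phi$ of $X_W$ with $|\phi|\le1$, and any $v$ with $[v]<\infty$,
\begin{align}
\E^x[\phi\,\xi(v)]&=\E[\phi\,\xi(v)]+O(\sqrt\beta\,[v]),\label{lr1}\\
\E^x\phi&=\E\phi+\sqrt\beta\,\E[\phi\,\xi(v_x)]+O(\beta).\label{lr2}
\end{align}
\end{lem}

\begin{proof}
Let $\Psi=\phi\,\xi(v)$. Adding a point $y\in B$ changes $\Psi$ by at most $\sqrt\beta|v(y)|$, and $b(|v|)\le C[v]$. So by \eqref{bias} and \eqref{var}, $\int\E^y\Psi\,b(dy)=\E\Psi+O(\sqrt\beta[v])$. Besides, by Lemma \ref{lem:move},
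$$|\E^x\Psi-\E^y\Psi|\le C\sqrt{\beta\Var^y\Psi}.$$
For $\phi=1$, these two estimates and \eqref{var} give \eqref{lr1}, that is, $\E^x\xi(v)=O(\sqrt\beta[v])$. Consequently $\E^y\xi(v)^2\le C[v]^2$, and the same estimates give \eqref{lr1} for all $\phi$.

Next, $U_{x,y}=\sqrt\beta\,(\xi(k_{x,y})-\E^y\xi(k_{x,y}))$. By Lemma \ref{lem:move} and \eqref{lr1},
$$\E^x\phi=\E^y[\phi\,(1+U_{x,y})]+O(\beta)=\E^y\phi+\sqrt\beta\,\E[\phi\,\xi(k_{x,y})]+O(\beta).$$
Integrate against $b(dy)$. Since $\int\E^y\phi\,b(dy)=\E[\phi Y]$ and $Y=1+\sqrt\beta\,\xi(\one_B)/\nu_N(B)$, we get \eqref{lr2}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

In both cases of the theorem, for any large enough fixed $R$ there is $M$ such that all the hypotheses of the previous section hold for large $N$.

\subsection{Small windows}
Let us prove a). Put $n:=X(W)$, and let $n'$ be Poisson with mean $L$. We have $\beta L\le Mr$, hence also $\beta=O(r)$. By Lemma \ref{lem:counts} with $m=1$,
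\begin{equation}\label{tocount}
d_N(W)=\dtv(n,n')+O(r).
\end{equation}

We use the Stein--Chen method. For $\phi:\mathbb N\to[-1,1]$, there is a function $\psi$ such that
$$L\psi(k+1)-k\psi(k)=\phi(k)-\E\phi(n'),\qquad\|\psi\|_\infty\le CL^{-1/2},$$
with $C$ universal (see \cite[Lem.~1.1.1]{BHJ} for indicators, and integrate over level sets). If $\Psi$ depends only on the points outside $W$, then by \eqref{campbell},
\begin{equation}\label{stein}
\E\big[\Psi\,(\phi(n)-\E\phi(n'))\big]=\int_W\big(\E[\Psi\,\psi(n+1)]-\E^x[\Psi\,\psi(n+1)]\big)\rho(dx).
\end{equation}
Take first $\Psi=\xi(v)$, with $v=0$ on $W$. By \eqref{lr1},
\begin{equation}\label{decor}
|\E[\xi(v)\phi(n)]|\le C\sqrt{\beta L}\,[v]\le C\sqrt r\,[v].
\end{equation}
For $x\in W$, we split
$$v_x=\one_W\log r+\one_W(v_x-\log r)+\one_{\R\setminus W}v_x.$$
For $t\in W$ we have $v_x(t)-\log r=\log(|x-t|/r)+O(1)$, so the second term has $L^2$ norm $O(\sqrt r)$. The third term is covered by \eqref{decor}. Thus \eqref{lr2} becomes
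$$\E^x\phi(n)-\E\phi(n)=-\beta\log(1/r)\,\E[(n-L)\phi(n)]+O(\sqrt{\beta r}).$$

Now let $\psi$ be associated with an indicator $\one_A$. We apply the last estimate to $\sqrt L\,\psi(\cdot+1)$ and insert it in \eqref{stein} with $\Psi=1$. Uniformly in $A$, we get
\begin{equation}\label{almost}
\p(n\in A)-\p(n'\in A)=\beta L\log(1/r)\,\E[(n-L)\psi(n+1)]+O(r).
\end{equation}
The function $G(k):=(k-L)\psi(k+1)$ satisfies $\|G(n)\|_2+\|G(n')\|_2\le C$. So Cauchy--Schwarz and Proposition \ref{pr:bound} give $|\E G(n)-\E G(n')|\le Cd_H(n,n')\le C\sqrt r$. We may therefore replace $n$ by $n'$ on the right of \eqref{almost}.

Let $Q(k):=(k-L)^2-k$. Then $\E Q(n')=0$ and $Q(k+1)-Q(k)=2(k-L)$, so that
$$\E[\one_A(n')Q(n')]=\E\big[(L\psi(n'+1)-n'\psi(n'))Q(n')\big]=-2L\,\E G(n').$$
Hence
$$\p(n\in A)-\p(n'\in A)=-\tfrac12\beta\log(1/r)\,\E[\one_A(n')Q(n')]+O(r).$$
The supremum over $A$ of $|\E[\one_A(n')Q(n')]|$ is $c(L)/2$. With \eqref{tocount}, this proves a).

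\subsection{Central limit theorem}
Let now $W$ be admissible. By (H), $\nu$ has a locally bounded density, and $\nu_N(f)\to\nu(f)$ for every bounded Borel $f$ with compact support. Let $\mathcal D$ be the space of such $f$ with $\nu(f)=0$. For $f\in\mathcal D$, set
$$\mathcal Gf(t):=-\int\log|x-t|\,f(x)\,\nu(dx).$$

\begin{lem}\label{lem:clt}
For any bounded Borel $h$ vanishing outside $W$, $\xi(h)$ converges in law to $N(0,\sigma_\nu^2(h))$.
\end{lem}

\begin{proof}
Let $\phi:=e^{i\tau\xi(h)}$, with $\tau$ in a bounded set. Fix $f\in\mathcal D$, and take $R$ so large that $[-R,R]$ contains its support. By \eqref{campbell} and \eqref{lr2},
\begin{align*}
\E[\xi(f)\phi]&=\beta^{-1/2}\int f(x)\big(e^{i\tau\sqrt\beta h(x)}\E^x\phi-\E\phi\big)\nu_N(dx)\\
&=i\tau\,\nu_N(fh)\,\E\phi+\E\Big[\phi\,\xi\Big(\int f(x)v_x\,\nu_N(dx)\Big)\Big]+O(\sqrt\beta).
\end{align*}
Write $v_x=k_{x,0}+v_0$. We have $\nu_N(f)\to0$, and $x\mapsto k_{x,0}$ is continuous for $[\,\cdot\,]$. So $\int f(x)v_x\,\nu_N(dx)$ converges to $-\mathcal Gf$ for $[\,\cdot\,]$, and by \eqref{var},
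\begin{equation}\label{ibp}
\E[\xi(f+\mathcal Gf)\,\phi]=i\tau\,\nu(fh)\,\E\phi+o(1).
\end{equation}

Given $\eps>0$, Lemma \ref{lem:dense} provides $f\in\mathcal D$ and $u\in C_c^\infty$ such that
$$\nu((h-f+u)^2)+\En(\mathcal Gf+u)\le\eps,\qquad|\nu(fh)-\sigma_\nu^2(h)|\le\eps.$$
The function $\mathcal Gf$ is continuous and $\|(1-\chi)\mathcal Gf\|_*<\infty$. Mollifying $\chi\mathcal Gf$, we can write $\mathcal Gf+u=f_1+u_1$, where $f_1$ is bounded with compact support, $\nu(f_1^2)+\En(f_1)\le\eps$ and $\|u_1\|_*<\infty$. Then $\En(u_1)\le4\eps$ and
$$h-f-\mathcal Gf=(h-f+u)-f_1-u_1.$$
We apply Lemma \ref{lem:poi} to the first two terms and Lemma \ref{lem:gauss} to the third. This gives $\limsup\Var\xi(h-f-\mathcal Gf)\le C\eps$, with $C$ universal.

As $\eps$ is arbitrary, \eqref{ibp} shows that $\varphi_N(\tau):=\E e^{i\tau\xi(h)}$ satisfies $\varphi_N'(\tau)=-\tau\sigma_\nu^2(h)\varphi_N(\tau)+o(1)$, locally uniformly in $\tau$. Hence $\varphi_N(\tau)\to e^{-\tau^2\sigma_\nu^2(h)/2}$.
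\end{proof}

\subsection{Convergence of the likelihood ratio}
Let $\zeta$ be white noise on $L^2(W,\nu)$. We realize $\Lambda:=\Lambda_{\nu,W}$ with $g_j=\zeta(e_j)$, where $(e_j)$ is an orthonormal eigenbasis of $\one_WK\one_W$. Under $\Lambda\cdot\p$, each $\zeta(h)$ is centered Gaussian with variance $\sigma_\nu^2(h)$.

For $m$ a power of $2$, cut $W$ into intervals $W_1,\dots,W_m$ of equal $\nu$-mass, the partitions being nested. Let $\mathbf n:=(X(W_j))_j$, and let $\Upsilon$ be independent and uniform on $[0,1)^m$. Let $p_N$ be the density of $\sqrt\beta(\mathbf n-\E\mathbf n+\Upsilon)$, and $q_N$ the corresponding density under $\Pi_W$. By Lemma \ref{lem:clt} and the Cram\'er--Wold device, $p_N$ converges weakly to the density $p$ of $(\zeta(\one_{W_j}))_j$ under $\Lambda\cdot\p$. Likewise, $q_N$ converges weakly to its density $q$ under $\p$.

Let us upgrade this to convergence in $L^1$ by a shift estimate, in the spirit of \cite{RR}. Let $\mathbf e_j$ be the $j$-th basis vector. By \eqref{campbell}, the law of $\mathbf n+\mathbf e_j$ under $\int_{W_j}P^x\rho(dx)/\rho(W_j)$ is the law of $\mathbf n$ biased by $X(W_j)/\rho(W_j)$. So by \eqref{hell} and Lemma \ref{lem:poi},
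$$\dtv(\mathbf n+\mathbf e_j,\mathbf n)\le C\sqrt\beta+\rho(W_j)^{-1/2}\le C_m\sqrt\beta.$$
As $p_N$ is constant on cubes of side $\sqrt\beta$, it follows that $\|p_N(\cdot+t\mathbf e_j)-p_N\|_1\le2C_m|t|$ for all $t$. By the Kolmogorov--Riesz theorem, the tight sequence $(p_N)$ is relatively compact in $L^1$. Thus $p_N\to p$ in $L^1$, and in the same way $q_N\to q$ in $L^1$.

Under $\Pi_W$, the variable $\E[\Lambda_N|\mathbf n]$ is distributed as $p_N/q_N$ under $q_N$. It therefore converges in law to $p/q$ under $q$, that is, to $\Lambda^{(m)}:=\E[\Lambda\,|\,\zeta(\one_{W_1}),\dots,\zeta(\one_{W_m})]$. The indicators of all our intervals span a dense subspace of $L^2(W,\nu)$, so $\Lambda^{(m)}\to\Lambda$ in $L^1$ by martingale convergence. Finally, by Lemma \ref{lem:counts},
$$\limsup_{N\to\infty}\E\big|\Lambda_N-\E[\Lambda_N|\mathbf n]\big|\le C\sqrt{\nu(W)|W|/m}.$$
Letting $m\to\infty$, we conclude that $\Lambda_N\to\Lambda$ in law. Hence $d_N(W)=\E(1-\Lambda_N)_+\to\Phi(\nu,W)$. Since $\Lambda>0$ and $\E\Lambda=1$, mutual contiguity follows from Le Cam's first lemma. This proves b). \qed

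\section{Proofs of Theorems \ref{th:bounded}, \ref{th:bulk} and \ref{th:edge}}

\subsection{Regularity of the intensity}

\begin{lem}\label{lem:reg}
Suppose that $\beta\to0$ and that $\int(1+t^2)^{-1}\nu_N(dt)$ is bounded. Suppose that on each compact interval, for large $N$, $\log w$ is the sum of an affine function and of a function from a bounded equicontinuous family. If $\eps_N>0$ and $\eps_N\rho_N$ converges vaguely to a nonzero measure, then this measure has a positive continuous density, to which $\eps_N\rho_N$ converges locally uniformly.
\end{lem}

\begin{proof}
Since $\rho(x)/w(x)$ is proportional to the normalizing constant of $P^x$, the function $\rho$ is continuous wherever $w$ is, and for almost every $y$,
\begin{equation}\label{mf}
\log\frac{\rho(x)}{\rho(y)}=\log\frac{w(x)}{w(y)}+\beta\rho^y(k_{x,y})+\log\E^ye^{U_{x,y}}.
\end{equation}
The last term is nonnegative. Average over $x\in[y-1,y+1]$, which removes the affine part of $\log w$. Use $\rho^y\le2\rho$ and
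$$\frac12\int_{y-1}^{y+1}k_{x,y}(t)\,dx\ge-\frac C{1+(t-y)^2}.$$
By Jensen's inequality, we get $\rho(y)\le C\int_{y-1}^{y+1}\rho$, locally uniformly in $y$. So $\nu_N$ and $\eps_N\rho_N$ are locally uniformly bounded.

Take $R$ such that the limit measure charges $(1-R,R-1)$, and fix a suitable $y=y_N\in[-R,R]$. By Lemma \ref{lem:move}, the last term of \eqref{mf} is $O(\beta)$ on $[-R,R]$. By \eqref{k}, $x\mapsto\beta\rho^y(\chi k_{x,y})$ is bounded and H\"older, uniformly in $N$. The function $x\mapsto\beta\rho^y((1-\chi)k_{x,y})$ has a uniformly bounded second derivative. Thus on $[-R,R]$,
$$\log(\eps_N\rho_N(x))=a_Nx+c_N+r_N(x)+O(\beta),$$
with $(r_N)$ bounded and equicontinuous. The upper bound on $\eps_N\rho_N$ gives $R|a_N|+c_N\le C$. The positive mass of $(1-R,R-1)$ gives $(R-1)|a_N|+c_N\ge-C$. So $a_N$ and $c_N$ are bounded, and the Arzel\`a--Ascoli theorem concludes the proof.
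\end{proof}

\subsection{Case of bounded $N\beta$}
Lemma \ref{lem:reg} applies with $\eps_N=1/N$, which gives the first assertion of Theorem \ref{th:bounded}. The upper bound in a) is then Proposition \ref{pr:bound}. If $\gamma>0$, (H) holds with $\nu=2\gamma\mu$, whence b). For $L\ll N$, we have $\rho(I_N)\sim L$, so $c(\rho(I_N))\sim c(L)\ge L/C$. As the length of $I_N$ is of order $\beta L$, Theorem \ref{th:main} a) gives the equivalent. \qed

\subsection{The bulk}
We suppose $E=0$ and $a\le1$, and set
$$\eps:=\frac1{N\beta},\quad\bar X:=\frac XN,\quad\bar\rho:=\frac\rho N,\quad s(z):=\int\frac{\bar X(dx)}{z-x},\quad m(z):=\E s(z)\qquad(\Im z>0).$$
By Lemma \ref{lem:poi}, $\bar X\to\mu$ in probability, and
\begin{equation}\label{small}
|\E s^2-m^2|\le\beta\eps\,\frac{|\Im m|}{\Im z}.\qquad\text{Also,}\qquad|m'|\le\frac{|\Im m|}{\Im z}.
\end{equation}
For $f\in C_c^1$ supported where $V$ is $C^1$, an integration by parts in \eqref{law} gives the classical loop equation
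\begin{equation}\label{loop}
\E\iint\frac{f(x)-f(y)}{x-y}\bar X(dx)\bar X(dy)+(2-\beta)\eps\,\bar\rho(f')=\bar\rho(V'f).
\end{equation}
Let $\omega$ be a smooth cutoff, equal to $1$ near $0$ and with small support. Take $f(x)=\omega(x)/(z-x)$, and put $\psi_z(x):=(1-\omega(x))/(z-x)$ and $d:=\omega V'-V'(0)$. For $z$ near $0$ or purely imaginary, we get
\begin{equation}\label{ric}
\E s^2-V'(0)m-(2-\beta)\eps m'=A_N(z)+O(\eps),
\end{equation}
where
$$A_N(z):=\int\frac{d(x)}{z-x}\bar\rho(dx)+\E\iint\frac{\psi_z(x)-\psi_z(y)}{x-y}\bar X(dx)\bar X(dy).$$
Let $A(z)$ be the same expression with $\mu$ in place of $\bar\rho$ and $\bar X$. As $|d(x)|\le C\min(1,|x|^a)$, the number $A(0)$ is well defined and real, and $A(it)\to A(0)$ as $t\downarrow0$.

Let $M_N:=\sup_{t\ge\eps}|m(it)|$. Then $\bar\rho([-t,t])\le2M_Nt$ for $t\ge\eps$. A dyadic decomposition gives
\begin{equation}\label{dyadic}
\int_{|x|\le\delta}\frac{|d(x)|}{|x|+t}\,\bar\rho(dx)\le CM_N\delta^a\qquad(\eps\le t\le\delta\le1).
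\end{equation}
So $|A_N(it)|\le C(1+M_N)$ for $\eps\le t\le1$, while $|m(it)|\le1$ for $t\ge1$. By \eqref{small} and \eqref{ric}, $M_N^2\le C(1+M_N)$. Hence $M_N$ is bounded. By \eqref{dyadic} and weak convergence, $A_N(\eps z)\to A(0)$ for each fixed $z$ with $\Im z>0$.

In \eqref{ric}, take $z=it$ and let $N\to\infty$, then $t\downarrow0$. The imaginary part of the Stieltjes transform of $\mu$ at $it$ tends to $-\pi\theta$. So the real polynomial $T^2-V'(0)T-A(0)$ has a root $m_*$ with $\Im m_*=-\pi\theta$, and its other root is $\overline{m_*}$.

The functions $z\mapsto m(\eps z)$ take values in the lower half-plane and are bounded at $i$, so they form a normal family. By \eqref{small} and \eqref{ric}, any limit point $\tilde m$ satisfies
$$2\tilde m'=(\tilde m-m_*)(\tilde m-\overline{m_*}).$$
Then $g:=(\tilde m-m_*)/(\tilde m-\overline{m_*})$ satisfies $|g|\le1$ and $g'=-i\pi\theta g$. As $e^{-i\pi\theta z}$ is unbounded on the upper half-plane, $g=0$. Hence $m(\eps z)\to m_*$.

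In the variable $\lambda/\eps$, the function $m(\eps z)$ is the Stieltjes transform of $\nu_N$. So $\int(1+t^2)^{-1}\nu_N(dt)$ is bounded and $\nu_N\to\theta\,dt$ vaguely. In this variable, $\log w$ has a derivative which is uniformly bounded on compact sets. By Lemma \ref{lem:reg}, the convergence of $\nu_N$ is locally uniform. This is the first assertion of Theorem \ref{th:bulk}.

In the variable $N\beta\theta\lambda$, (H) thus holds with $\nu$ the Lebesgue measure, and $I_N$ becomes an interval of length $\beta L$. Part a) follows from Theorem \ref{th:main} a), as in the previous subsection. Part b) follows from Theorem \ref{th:main} b), after a dilation by the factor $\ell/(\beta L)\to1$.

By scaling and dominated convergence, $\sigma_\nu^2(\one_{[0,\ell]})=o(\ell)$ as $\ell\to\infty$. Therefore
$$\Phi(\ell)\ge\dtv\big(N(0,\sigma_\nu^2(\one_{[0,\ell]})),N(0,\ell)\big)\longrightarrow1.$$
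Since $d_N(W)$ increases with $W$, this gives c).

Finally, let $\ell_k>0$ tend to $\ell\in[0,\infty)$. By b), we can choose an increasing sequence $N_k$ such that for $N=N_k$ and $L=\ell_k/\beta$, we have $L\ge k$ and $|d_N(I_N)/\Phi(\ell_k)-1|\le1/k$. Applying b) or a) along this subsequence gives the continuity of $\Phi$ and its equivalent at $0$. The last assertion of the theorem follows by passing to subsequences along which $\beta L$ converges in $[0,\infty]$. \qed

\subsection{The edge}
For $V(x)=x^2/2$, \eqref{loop} holds with $f(x)=1/(z-x)$ and reads $\E s^2-zm+1=(1-\beta/2)m'/\alpha$. Set $\tilde m_N(z):=\alpha^{1/3}(m(2+\alpha^{-2/3}z)-1)$. By \eqref{small},
$$\tilde m_N^2-z-\alpha^{-1/3}z\,\tilde m_N=(1-\beta/2)\,\tilde m_N'+O\Big(\beta\,\frac{|\Im\tilde m_N|}{\Im z}\Big).$$
As $|\tilde m_N'(i)|\le|\tilde m_N(i)|$, the sequence $\tilde m_N(i)$ is bounded, and we have a normal family. Any limit point satisfies $\tilde m'=\tilde m^2-z$, so $\tilde m=-g'/g$ with $g''=zg$.

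On the ray $\arg z=2\pi/3$, the solution $\Ai+i\Bi$ decays. Any solution not proportional to it satisfies $-g'/g\sim\sqrt z$ there, which contradicts $\Im\tilde m\le0$. So $g$ is a multiple of $\Ai+i\Bi$. The Wronskian of $\Ai$ and $\Bi$ being $1/\pi$, we get $\Im\tilde m=-1/(\pi(\Ai^2+\Bi^2))$ on $\R$.

In the variable $y$, we have $\Im\tilde m_N(z)=\frac12\Im\int(z-y)^{-1}\nu_N(dy)$. So $\int(1+y^2)^{-1}\nu_N(dy)$ is bounded and $\nu_N\to\nu$ vaguely. Since $\log w$ is affine up to the term $-\alpha^{-1/3}y^2/2$, Lemma \ref{lem:reg} gives (H). \qed

\section{Appendix: the form $\sigma_\nu^2$}

Functions with $\En(v)<\infty$, modulo constants, form a Hilbert space $\mathcal V$. For a bounded interval $I$, with $v_I$ the mean of $v$ on $I$, we have
\begin{equation}\label{poinc}
\int_I(v-v_I)^2\le\frac{|I|}2\iint_{I^2}\Big(\frac{v(x)-v(y)}{x-y}\Big)^2dx\,dy.
\end{equation}

\begin{proof}[Proof of Proposition \ref{pr:K}]
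By definition, $\langle h,Kh\rangle=\sup_u\{2\nu(hu)-\nu(u^2)-\En(u)\}$. Cut $W$ into $m$ intervals of equal length, and let $h\in L^2(W,\nu)$ be orthogonal to their indicators. By \eqref{poinc}, $|\nu(hu)|\le C\|h\|\sqrt{\En(u)/m}$, so $\langle h,Kh\rangle\le C\|h\|^2/m$. By the min-max principle, $\one_WK\one_W$ is compact and its ordered eigenvalues satisfy $\kappa_j=O(1/j)$. Taking for $u$ a small multiple of a function with $\nu(\one_Wu)>0$ shows that $\langle\one_W,K\one_W\rangle>0$.

If $h\in L^2(W,\nu)$ and $\sigma_\nu^2(h)=0$, there are $u_n\to h$ in $L^2(\nu)$ with $\En(u_n)\to0$. By \eqref{poinc}, $h$ is constant $\nu$-almost everywhere, hence zero as $\nu(\R\setminus W)>0$. So $1$ is not an eigenvalue. The remaining assertions follow from Kakutani's theorem for the products of the laws $N(0,1-\kappa_j)$ and $N(0,1)$.
\end{proof}

\begin{lem}\label{lem:dense}
For $h\in L^2(\nu)$ and $\eps>0$, there are $f\in\mathcal D$ and $u\in C_c^\infty$ such that
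$$\nu((h-f+u)^2)+\En(\mathcal Gf+u)\le\eps,\qquad|\nu(fh)-\sigma_\nu^2(h)|\le\eps.$$
\end{lem}

\begin{proof}
We first claim that any $v$ with $\En(v)<\infty$ is a limit for $\En$ of functions in $C_c^\infty$, which also converge to $v$ in $L^2(\nu)$ if $v\in L^2(\nu)$. By truncation and dominated convergence, we may suppose $v$ bounded. Let $\chi_n(x):=\min(1,(1-\log|x|/\log n)_+)$. Its radial extension to the plane has Dirichlet energy $O(1/\log n)$, so $\En(\chi_n)\to0$. By dominated convergence, $\chi_nv\to v$ in the required senses. It remains to mollify $\chi_nv$.

For $f\in\mathcal D$, the Fourier transform of $\mathcal Gf$ is $\pi\widehat{f\nu}(k)/|k|$. So $\mathcal Gf\in\mathcal V$ and $\En(\mathcal Gf,v)=\nu(fv)$ for $v\in C_c^\infty$. By the claim and \eqref{poinc}, this identity extends to all $v\in\mathcal V$. Thus in $L^2(\nu)\oplus\mathcal V$, the subspaces
$$\mathcal A:=\{(f,\mathcal Gf)\,;\,f\in\mathcal D\},\qquad\mathcal N:=\{(-u,u)\,;\,u\in C_c^\infty\}$$
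are orthogonal.

If $(g,v)$ is orthogonal to $\mathcal A$, then $\nu(f(g+v))=0$ for all $f\in\mathcal D$, so $g+v$ is constant $\nu$-almost everywhere. Changing $v$ by a constant, we have $g=-v\in L^2(\nu)$, and the claim shows that $(g,v)\in\overline{\mathcal N}$. Hence the whole space is $\overline{\mathcal A}\oplus\overline{\mathcal N}$.

By \eqref{sigma}, $\sigma_\nu^2(h)$ is the squared distance from $(h,0)$ to $\mathcal N$. It therefore equals the scalar product of $(h,0)$ with its projection on $\overline{\mathcal A}$. It suffices to choose $(f,\mathcal Gf)$ and $(-u,u)$ close to the two projections of $(h,0)$.
\end{proof}

\end{document}
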